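\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QL}{\overline{\mathbb{Q}}_l}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\hat{\mathfrak{g}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lef}{\operatorname{Lef}}
\newcommand{\Hom}{\operatorname{Hom}}
\begin{document}

\begin{center}
{\bf\Large Semisimplicity of Galois representations\\[3mm]
related to\\[3mm]
Siegel modular varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Let $F$ be a totally real field of degree $d$, and let $G$ be the group $Sp(2g)$ over $F$, regarded as a group over $\Q$. Fix a prime $l$ and an isomorphism $\QL\cong\C$. Consider an irreducible cuspidal automorphic representation $\Pi=\Pi_{fin}\otimes\Pi_\infty$ of $G(\A)$ with $\Pi_\infty$ in the discrete series. We say that $\Pi$ is {\it not CAP} if its Arthur parameter \cite{A} is trivial on $Sl(2)$. The parameter then is a sum
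$$\psi=\pi_1\boxplus\dots\boxplus\pi_m$$
of distinct cuspidal representations of orthogonal type of groups $Gl(n_i,\A_F)$, where $\sum n_i=2g+1$. Each $\pi_i$ has a semisimple Galois representation $\rho_i:G_F\to O(n_i,\QL)$, and we put $\rho=\bigoplus\rho_i$.

The representation $\Pi_{fin}$ occurs in the middle cohomology with compact supports of the tower of connected Hilbert--Siegel varieties of genus $g$, for a suitable coefficient system $V$. Let $W(\Pi)$ be its multiplicity space. An open subgroup of $G_\Q$ acts on $W(\Pi)$, and the conjecture of Grothendieck and Serre predicts that this action is semisimple. We prove

{\bf Theorem 1}. {\it Suppose $\Pi$ is not CAP, and suppose $\rho_1,\dots,\rho_m$ are irreducible. Then the Galois representation $W(\Pi)$ is semisimple.}

Here $F$, $g$, $l$, the weight and the level are arbitrary. Nothing is assumed about the reductions modulo $l$, and the $\rho_i$ may be induced or potentially abelian.

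The $d$ conjugates $\rho^\tau$ of $\rho$ take values, on an open subgroup, in $(\prod_i SO(n_i))^d$. Restrict the tensor product of the $d$ spin representations of $Spin(2g+1)^d$ to $(\prod_i Spin(n_i))^d$. It splits into $2^{m-1}$ summands $S_\kappa$, obtained by prescribing for each even $n_i$ the product of the signs of the $d$ half spin representations of $Spin(n_i)$.

{\bf Theorem 2}. {\it In the situation of theorem 1, on a sufficiently small open subgroup of $G_\Q$,
$$W(\Pi)\ \cong\ (S_\kappa\circ\tilde\rho)\otimes\mu_l^{-w/2}$$
for some $\kappa$. Here $\tilde\rho$ is a lift of $(\rho^\tau)_\tau$ to the spin groups, $\mu_l$ is the cyclotomic character, and $w$ is the weight of $W(\Pi)$.}

The $\rho_i$ are conjectured to be always irreducible. The known cases give the following unconditional statements.

{\bf Corollary}. {\it Fix a Hilbert--Siegel variety and a coefficient system $V$. The part of its cuspidal cohomology which is not CAP is a semisimple Galois module
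\begin{enumerate}
\item for a set of primes $l$ of positive density, in every genus;
\item for a set of primes $l$ of density one, if $g\le7$;
\item for all but finitely many $l$, if $g\le 2$.
\end{enumerate}
If the highest weight of $V$ is regular at one real place, this part is the whole intersection cohomology of the minimal compactification. Moreover $W(\Pi)$ is semisimple for every $l$, if each $\pi_i$ with $n_i>4$ is square integrable at some finite place.}

For $GSp(4)$ over $\Q$, Weissauer \cite{W} showed that a representation which is not CAP is weakly equivalent to a globally generic one. From this, and multiplicity one for generic representations, he deduced that the four dimensional Galois representation is symplectic. In higher genus the generic member and multiplicity one are now provided by \cite{GRS} and \cite{A} (completed by \cite{AGIKMS}, \cite{HD}). Theorem 2 is the corresponding statement on the Galois side, and it holds without semisimplification.

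Semisimplicity was proved for $g=1$ by Nekov\'a\v r \cite{Ne}, for parts of the cohomology of unitary Shimura varieties by Fayad and Nekov\'a\v r \cite{FN}, and for further varieties of abelian type by Lee \cite{Le2}. These proofs use the congruence relation as a Cayley--Hamilton identity. For our group they therefore need hypotheses on the spin representation, which may be very degenerate although $\rho$ is irreducible. For instance, if $\psi$ is the $2g$-th symmetric power of an elliptic modular form and $g\ge3$, the Hecke polynomial has multiple roots at every prime. We use Taylor--Wiles primes to deform $W(\Pi)$ until the roots separate. Multiplicity one and Poincar\'e duality then control the monodromy group when the deformation is specialized again.

\underbar{Proof of theorem 1}: After recalling four known facts, we deduce theorems 1 and 2 from two temporary assumptions. The first of them will follow from a theorem of Thorne. The second will follow from a trace identity, stated below as theorem 3.

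{\it Notations}. We view $F\subset\overline\Q\subset\C$. Let $c$ be complex conjugation, $L$ the Galois closure of $F$, and $\Sigma$ the set of real embeddings of $F$. Extend each $\tau\in\Sigma$ to an automorphism of $\overline\Q$. For $\sigma\in G_L$ put $\sigma^\tau=\tau^{-1}\sigma\tau$, and for a representation $\varrho$ of $G_F$ put $\varrho^\tau(\sigma)=\varrho(\sigma^\tau)$. Let $E\subset\QL$ be a sufficiently large finite extension of $\Q_l$, with ring of integers $\OO$.

Let $\tilde G$ be the group of symplectic similitudes over $F$ with rational multiplier. Let $M_K$ be the neutral component of its Shimura variety of level $K$, and let $D$ be its dimension. Fix $N\ge3$, divisible by $l$ and by the discriminant of $F$, such that $\Pi$ has vectors of principal level $N$. We use the level $K=K(N)$, and the levels $K=K(N)\cap I_v$, where $v\nmid N$ splits in $F$ and $I_v\subset\tilde G(\Z_v)$ is the standard Iwahori subgroup. In the second case we allow a twist by a character $\chi$ of the diagonal torus modulo $v$ which is trivial on scalars. Write
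$$H^\bullet(K,\chi,V)=H_c^\bullet(M_{K,\overline\Q},V\otimes\chi)\ ,\qquad \Gamma=Gal\bigl(\overline\Q/L(\zeta_{N^\infty})\bigr)\ .$$
The group $\Gamma$ commutes with the Hecke operators of $G(\A_{fin})$ and preserves the Poincar\'e pairing. By $\Gamma'$ we denote a sufficiently small open subgroup of $G_L$ containing $\Gamma$.

Put $J=\Sigma\times\{1,\dots,g\}$ and $r=\#J$. Let $\cW$ be the absolute Weyl group of $G$, and $\nu$ its order. For $\varrho:G_F\to SO(2g+1)$ write the eigenvalues of $\varrho^\tau(\sigma)$ as $1$ and $x_j^{\pm1}$, $j=(\tau,a)$. We call $x=(x_j)_{j\in J}$ a {\it labelling} of $\sigma$. The labellings are permuted by $\cW$. For $\ep\in\{\pm1\}^J$ put $x^\ep=\prod_j x_j^{\ep_j}$.

{\it (A) Multiplicities}. The infinitesimal character of $V$ is given by integers $k_{\tau,1}>\dots>k_{\tau,g}>0$. Let $J_i$ be the set of $j=(\tau,a)$ for which $\pm k_j$ occurs in the infinitesimal character of $\pi_{i,\tau}$. Exactly one $n_i$ is odd. A {\it class} for the partition $J=\bigsqcup J_i$ is a subset of $\{\pm1\}^J$ defined by prescribing $\prod_{j\in J_i}\ep_j$ for each even $n_i$.

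Let $\Pi_\ep$ be the discrete series representation whose Harish-Chandra parameter has the entries $\ep_jk_j$. Its character on the archimedean component group $\{\pm1\}^J$ is $\ep$, up to a fixed character (\cite{CR}, appendix). So by \cite{A}, theorem 1.5.2, the representation $\Pi_{fin}\otimes\Pi_\ep$ has multiplicity one for $\ep$ in a single class, and multiplicity zero otherwise. The generalized Hecke eigenspace of $\psi$ meets neither the Eisenstein cohomology nor the cohomology of the boundary (\cite{Fr}, \cite{JS}). It consists of cuspidal cohomology in degree $D$, and
$$\dim W(\Pi)=2^{r-m+1}\ .$$

{\it (B) Standard Galois representations}. Every system of spherical Hecke eigenvalues in $H^\bullet(K,\chi,V)$ has a semisimple representation $\varrho:G_F\to SO(2g+1,\QL)$ which matches its Satake parameters. Indeed by \cite{Fr} and \cite{A} the system comes from an isobaric representation of $Gl(2g+1)$ with regular integral infinitesimal character, and \cite{HLTT}, \cite{BC} apply to the summands. There are two cases.

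Either the system belongs to a cuspidal representation which is not CAP. Then $\varrho$ is pure of weight zero and de Rham, and the Hodge--Tate weights of its summands are given by their infinitesimal characters (\cite{BLGGT}, theorem 2.1.1).

Or one isobaric summand is not unitary. For a nontrivial Arthur $Sl(2)$ this is clear. An Eisenstein system contains a pair $\pi\boxplus\pi^\vee$, and a unitary $\pi$ would have the same infinitesimal character as $\pi^\vee$ by \cite{Cl}, lemme 4.9, contrary to regularity. In this second case $\varrho$ has a constituent whose determinant has infinite order, so this constituent is not self dual.

In both cases, if $\chi$ restricts to $(\chi_j)_{j\in J}$ on the torus of $G$, the inertia group at $v$ acts on the $\varrho^\tau$ with the eigenvalues $1$ and $\chi_j^{\pm1}$. This is the compatibility of Arthur packets with cuspidal supports \cite{M}, combined with local-global compatibility \cite{Va}.

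{\it (C) The congruence relation}. On the generalized eigenspace $H^\bullet(K,\chi,V)_\varrho$, all eigenvalues of $\sigma^2$ for $\sigma\in\Gamma'$ have the form
$$\mu_l(\sigma)^{-w}\,x^\ep\ ,$$
where the integer $w$ depends only on $V$. In fact, at a good prime $p$ split in $F$, Frobenius is a root of the Hecke polynomial (\cite{FC}, VII.4; \cite{Wd}; \cite{Le1}). Twice a Weyl conjugate of the Shimura cocharacter is the sum of the scalar cocharacter and a cocharacter $\ep$ of $G$. So the squares of the roots are $\omega(p)p^wx^\ep$, for a Dirichlet character $\omega$ modulo $N$. Now apply Chebotarev's theorem on each eigenspace for the Hecke algebra of $\tilde G$.

{\it (D) Hodge--Tate weights}. For $\Pi$ not CAP, $W(\Pi)$ is de Rham. At the place defined by $\QL\cong\C$ its Hodge--Tate weights are the numbers $\frac12(w+\sum_j\ep_jk_j)$, where $\ep$ runs once through a class. This follows from (A) and the Hecke equivariant comparison theorem \cite{LLZ}.

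{\it The standard monodromy group}. From now on $\Pi$ is as in theorem 1, and $W=W(\Pi)$ is defined over $E$. Let $H$ be the Zariski closure of $\Gamma$ in $SO(2g+1)^\Sigma$, acting by the $\rho^\tau$. It is normal in the closure of $G_L$, with commutative quotient. The characters of this quotient are de Rham characters of weight zero of a totally real field, so they have finite order. Hence $H$ has finite index. In particular $H$ is reductive and contains a Hodge--Tate cocharacter. A maximal torus of $H$ therefore has distinct weights on each $\rho^\tau$.

{\it First temporary assumption}. Suppose that $c$ acts by inversion on some maximal torus $T$ of $H$.

Put $\fg=\bigoplus_\tau\Lambda^2\rho^\tau$, the Lie algebra of $SO(2g+1)^\Sigma$. Then $\fg^T$ is a Cartan subalgebra. Since $c$ interchanges opposite weight lines in each $\rho^\tau$,
\begin{equation}\label{minus}
c=-1\quad\hbox{on}\quad\fg^T\ .
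\end{equation}
We will twice use Cartan's inequality: the trace of an involution of a reductive Lie algebra is at least minus the rank, with equality if and only if the involution is $-1$ on some Cartan subalgebra.

{\it Balanced pairs}. Call $\sigma$ {\it separated} for $\varrho$ if the $2^r$ numbers $x^\ep$ are distinct. Then each $\varrho^\tau(\sigma)$ has distinct eigenvalues. So $\varrho$ is multiplicity free, and each eigenvalue belongs to one irreducible constituent of $\varrho$. Let $A$ be a space on which $\sigma^2$ acts with eigenvalues among the $x^\ep$, and let $m_\ep$ be the multiplicity of $x^\ep$. We call $(\varrho,A)$ {\it balanced at} $\sigma$ if $m_\ep$ is unchanged by the following operations:
\begin{itemize}
\item reversing two signs $\ep_i,\ep_j$, where $x_i$ and $x_j$ belong to the same constituent;
\item reversing one sign $\ep_i$, where $x_i$ and the eigenvalue $1$ belong to the same constituent.
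\end{itemize}
This does not depend on the labelling. By convention the condition is empty if $\sigma$ is not separated, or if some constituent of $\varrho$ is not self dual.

{\it Second temporary assumption}. Fix a nonprincipal ultrafilter on the natural numbers. Let $G_F^*$ and $\Gamma^*$ be the groups of all sequences in $G_F$ and $\Gamma$. They contain the constant sequences, and the limit along the ultrafilter retracts them onto these. The preceding definitions apply to sequences termwise. Put $R=E[[s]]$, and let $\K$ be an algebraic closure of $E((s))$. Choose integers $y_j$ for which the $2^r$ sums $\sum_j\ep_jy_j$ are distinct.

Suppose that there is a free $R$-module $\WW$ with an action of $\Gamma^*$, such that the following holds.
\begin{enumerate}
\item[(a)] $\WW/s\WW\cong W$, where $\Gamma^*$ acts on $W$ through the limit.
\item[(b)] There is a perfect $R$-bilinear form $B$ on $\WW$ with $B(\sigma a,c\sigma c\,b)=B(a,b)$ for all $\sigma\in\Gamma^*$.
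\item[(c)] $\WW\otimes\K$ is a direct sum of nonzero $\Gamma^*$-modules $\WW_\eta$. Each of them comes with a semisimple representation $\rho_\eta:G_F^*\to SO(2g+1,\K)$, whose traces are integers of a finite extension of $E((s))$ and reduce to the traces of $\rho\circ\lim$.
\item[(d)] For $\sigma\in\Gamma^*$ the eigenvalues of $\sigma^2$ on $\WW_\eta$ are among the $x^\ep$ formed with $\rho_\eta$. The pair $(\rho_\eta,\WW_\eta)$ is balanced at all $\nu$-th powers in $\Gamma^*$.
\item[(e)] Some $u\in\Gamma^*$ acts trivially on $W$ and has the labelling $x_j=(1+s)^{2y_j}$ for every $\rho_\eta$.
\end{enumerate}
Define an automorphism $\iota$ of $Gl(\WW)$ by $B(ha,\iota(h)b)=B(a,b)$. On the image of $\Gamma^*$ it is conjugation by $c$. The form $B$ is used through the following

{\bf Lemma 1}. {\it Let $A$ be a vector space in characteristic zero with a nondegenerate bilinear form $B$, and define $\iota$ as above. Suppose an algebraic group $\cG\subset Gl(A)$ is stable under $\iota$, and contains a torus which is inverted by $\iota$ and has distinct weights on $A$. Then $\cG$ is reductive.}

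{\it Proof}. The identity $B(ta,t^{-1}b)=B(a,b)$ shows that different weight lines are orthogonal. A $\cG$-stable subspace $A'$ is a sum of weight lines. Hence $\{b: B(A',b)=0\}$ is a complement, and it is stable under $\iota(\cG)=\cG$. $\square$

{\it The generic fibre is multiplicity free}. Fix $\eta$. By (c) and Brauer--Nesbitt, each constituent of $\rho_\eta$ reduces to a sum of some of the $\rho_i$. These are irreducible, self dual and pairwise nonisomorphic. Since a constituent of $\rho_\eta$ and its dual have the same reduction, all constituents are self dual.

Let $\mathcal Z$ be the Zariski closure of $\Gamma^*$ acting on $\WW\otimes\K$, on $W\otimes\K$, and on all $\rho_\eta^\tau$ and $\rho^\tau\otimes\K$. Consider two open conditions on $\sigma_0\in\mathcal Z^0$, where $\sigma=\sigma_0^\nu$. The first is that $\sigma$ is separated for $\rho_\eta$; it holds for a power of $u$. The second is that each $\rho^\tau(\sigma)$ has distinct eigenvalues; it holds somewhere since $\mathcal Z^0$ maps onto $H^0$. So both hold for a dense set of $\sigma_0\in\Gamma^*\cap\mathcal Z^0$.

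For such an element the residue of each $x_j$ belongs to one $\rho_i$, which defines a partition of $J$. By (d) the multiplicities $m_\ep$ on $\WW_\eta$ are constant on the classes of this partition. Hence
$$\dim\WW_\eta\ \ge\ 2^{r-m+1}\ =\ \dim W\ .$$
Therefore there is only one $\eta$, and the eigenvalues of $\sigma^2$ on $\WW$ are the $x^\ep$ for $\ep$ in one class, each taken once.

In particular a maximal torus of $\mathcal Z$ has distinct weights on $\WW\otimes\K$. By (d) their squares have the form $x^\ep$. Choose $b\ge1$ with $u^b\in\mathcal Z^0$. Then $u^{2b}$ has the eigenvalues $(1+s)^{2b\sum\ep_jy_j}$ for pairwise different $\ep$. By (e) the operator $(u^{2b}-1)/s$ preserves $\WW$, and its eigenvalues remain distinct modulo $s$. So $\WW$ is a direct sum of eigenlines over $R$.

Let $\cG$ be the Zariski closure of $\Gamma^*$ in $Gl(\WW[1/s])$. Taking the closure of the powers of $u^{2b}$, we have found a cocharacter
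\begin{equation}\label{cochar}
Gl(1)\longrightarrow Gl(\WW)\quad\hbox{over }R\ ,
\end{equation}
which has distinct weights and whose generic fibre lies in $\cG$.

{\it The generic monodromy group is reductive}. Let $H_\eta$ be the closure of $\Gamma^*$ acting by the $\rho_\eta^\tau$. It is reductive, since $\Gamma^*$ is normal in $G_F^*$. Its Lie algebra $\fh_\eta$ is a submodule of $\bigoplus_\tau\Lambda^2\rho_\eta^\tau$ for the group $\Gamma\rtimes\langle c\rangle$. So the semisimplified reduction $\mathfrak a$ of $\fh_\eta$ is a summand of $\fg$.

Choose $\sigma\in\Gamma\cap\mathcal Z^0$ such that each $\rho^\tau(\sigma)$ has distinct eigenvalues. On $\fh_\eta$ the eigenvalue $1$ of $\sigma$ has multiplicity at least ${\rm rank}(H_\eta)$. The same then holds on $\mathfrak a$, so that $\dim\mathfrak a^T\ge{\rm rank}(H_\eta)$. Now $c$ interchanges opposite weight spaces of $T$, and (\ref{minus}) gives
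$$\tr(c\,|\,\fh_\eta)=\tr(c\,|\,\mathfrak a)=-\dim\mathfrak a^T\le-{\rm rank}(H_\eta)\ .$$
By Cartan's inequality $c$ inverts a maximal torus of $H_\eta$.

The closure of $\Gamma^*$ in $\cG\times H_\eta$ maps onto $H_\eta$, and by (d) the identity component of the kernel is unipotent. An involution of a connected solvable group preserves some maximal torus. Applying this to the preimage of our torus, we find a maximal torus of $\cG$ which is inverted by $\iota$. By lemma 1, $\cG$ is reductive. Consequently $Lie(\cG)\otimes\K$ is a quotient of $\fh_\eta$, compatibly with the action of $\Gamma\rtimes\langle c\rangle$.

{\it The special fibre}. Let $\cG_0\subset Gl(W)$ be the special fibre of the schematic closure of $\cG$ in $Gl(\WW)$. It is an $\iota$-stable algebraic group of the same dimension as $\cG$. It contains the image of $\Gamma$, and by (\ref{cochar}) its maximal tori have distinct weights on $W$. Its Lie algebra is the reduction of $Lie(\cG)\cap End(\WW)$. By the preceding paragraph all constituents of $Lie(\cG_0)$ under $\Gamma\rtimes\langle c\rangle$ occur in $\fg$.

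Let $\mathcal K$ be the closure of $\Gamma$ in $Gl(W)\times H$. By (C) the kernel of $\mathcal K\to H$ has unipotent identity component. As before, $T$ lifts to a torus $T_0$ of $\mathcal K$ inverted by $c$. By (\ref{minus}), $\iota$ acts by $-1$ on $Lie(\cG_0)^{T_0}$. So the connected centralizer of $T_0$ in $\cG_0$ is commutative and is inverted by $\iota$. Hence the image of $T_0$ lies in a {\it unique} maximal torus $T_1$ of $\cG_0$, and $\iota$ inverts $T_1$. By lemma 1, $\cG_0$ is reductive.

Let $U$ be the unipotent radical of the image of $\mathcal K$ in $Gl(W)$, and suppose $U\ne1$. By \cite{BT}, proposition 3.1, there is a proper parabolic subgroup $P$ of $\cG_0^0$ which is preserved by all automorphisms preserving $U$. In particular $\iota(P)=P$, and $T_0$ normalizes $P$. So $P$ contains the image of $T_0$, hence a maximal torus containing it, hence $T_1$. But $\iota$ inverts $T_1$, so that $\iota(P)$ is opposite to $P$. This is a contradiction. Thus $W$ is semisimple under $\Gamma$.

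{\it Passage to an open subgroup}. The closure of $\Gamma$ in $Gl(W)$ is a reductive normal subgroup of the closure of $\Gamma'$, with commutative quotient. If the closure of $\Gamma'$ were not reductive, the additive group would be a quotient of this commutative group. This gives a nonzero additive character of $\Gamma'/\Gamma$, necessarily a multiple of $\log\mu_l$. The associated unipotent representation lies in the tensor category generated by $W$, but it is not Hodge--Tate. This contradicts (D). So the two temporary assumptions imply theorem 1.

\underbar{Proof of theorem 2}: Reduce modulo $s$ the eigenvalues found on the generic fibre. For a dense set of $\sigma\in\mathcal K^0$, the characteristic polynomial of $\sigma^2$ on $W$ then equals the one on some $S_\kappa$. Pass to a connected finite cover of $\mathcal K^0$ which maps to the spin groups. Since it is irreducible, one $\kappa$ works for all its elements. By theorem 1 we have $Lie(\mathcal K)=Lie(H)$, and $W\cong S_\kappa$ as modules over this Lie algebra.

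By (C) and theorem 1, the closure of $\Gamma'$ acting on $W$, the $\rho^\tau$ and $\mu_l$ has the Lie algebra $Lie(H)\oplus\QL$, and the second summand acts on $W$ by $-w/2$. Exponentiation on a small open subgroup gives theorem 2.

It remains to establish the temporary assumptions.

{\it Proof of the first temporary assumption}. We use \cite{Th}, theorem A: if $\pi$ is a polarizable regular algebraic cuspidal representation of $Gl(n)$ over a CM field $F'$, and if its Galois representation $\varrho$ is irreducible over $F'(\zeta_{l^\infty})$, then $H^1_f(F^+,{\rm ad}\,\varrho)=0$. Here $F^+$ is the maximal real subfield of $F'$, and complex conjugation acts on ${\rm ad}\,\varrho$ by minus the adjoint for the polarization.

Fix $i$, and let $\fh_i$ be the Lie algebra of the closure of $\rho_i(G_F)$. Put $F'=F(\zeta_{4l^a})$. For large $a$ the groups $G_{F'}$ and $G_{F'(\zeta_{l^\infty})}$ have the same closure, by the argument given for $H$.

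The base change of $\pi_i$ to $F'$ is a sum of cuspidal representations \cite{AC}, whose Galois representations $\varrho$ are again irreducible. Indeed, in a cyclic step of prime degree $p$, both a cuspidal representation and its irreducible Galois representation decompose exactly if they are invariant under the relevant twist, and then both have $p$ summands of equal dimension. Each cuspidal summand over $F'$ is conjugate self dual, because its conjugate dual is a summand with the same infinitesimal character. So after a twist Thorne's theorem applies to each $\varrho$. The polarization of $\varrho$ is the symmetric form $\langle a,cb\rangle$, where $\langle\, ,\rangle$ is the orthogonal form of $\rho_i$. With this description, restriction makes $\fh_i$ a $G_{F^+}$-summand of $\bigoplus{\rm ad}\,\varrho$.

For a self dual geometric representation $\mathfrak a$ of $G_{F^+}$, Poitou--Tate duality gives (\cite{FP}, II.2.2)
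$$h^1_f(\mathfrak a)-h^0(\mathfrak a)-h^1_f(\mathfrak a(1))+h^0(\mathfrak a(1))=\sum_{F^+\to\QL}\#\{\hbox{negative Hodge--Tate weights}\}-\sum_{v|\infty}\dim\mathfrak a^{c_v}.$$
For $\mathfrak a={\rm ad}\,\varrho$, with $\varrho$ of dimension $n$, every term in both sums is $n(n-1)/2$. Both $h^0$ vanish. So all four terms on the left vanish, and they also vanish for the summand $\fh_i$.

The Hodge--Tate cocharacters are regular, so for $\fh_i$ every term of the first sum is $(\dim\fh_i-{\rm rank}\,\fh_i)/2$. By Cartan's inequality every term of the second sum is at least this number. Hence equality holds, and every complex conjugation is $-1$ on some Cartan subalgebra of $\fh_i$.

Finally $Lie(H)$ is a $c$-stable subalgebra of $\bigoplus_{\tau,i}\fh_i$ which projects onto each summand. So $c$ is $-1$ on its center. Each of its simple factors is isomorphic, compatibly with $c$, to a simple factor of one of the summands. This proves the first temporary assumption.

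{\it Test operators}. To pass to a limit, we express the property of being balanced by traces. Fix $\sigma$, and regard the labelling $x$ as a set of variables. For $j=(\tau,a)$ let $p_j$ be the product of the factors $\sigma^\tau-\xi$, where $\xi$ runs through the $2g$ eigenvalues at $\tau$ other than $x_j$. Define $p_{-j}$ in the same way for $x_j^{-1}$, and $p_0$ for the eigenvalue $1$ at some $\tau$. Put
$$\Delta=\prod_{\delta\ne\delta'}(x^\delta-x^{\delta'})\ ,\qquad q_\ep(X)=\Delta\prod_{\delta\ne\ep}\frac{X-x^\delta}{x^\ep-x^\delta}\ .$$
Choose $\ep$, and different indices $i\in J$ and $j\in J\cup\{0\}$. Let $\ep'$ arise from $\ep$ by reversing $\ep_i$ and, if $j\neq0$, also $\ep_j$. Choose $\phi\in\Z[x^{\pm1}]$ and elements $\omega,\omega',\omega_h,\omega_h'$ of $G_F$. Consider
$$\phi(x)\cdot\tr\varrho(p_i\,\omega\, p_j\,\omega')\cdot\prod_{h\in J}\tr\varrho(p_h\,\omega_h\,p_{-h}\,\omega'_h)\cdot\bigl(q_\ep(\sigma^2)-q_{\ep'}(\sigma^2)\bigr)\ ,$$
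and sum over the $\cW$-conjugates of $x$. The result $\Theta(\varrho)$ is a polynomial in $\sigma^2$, whose coefficients are universal polynomials in traces of $\varrho$. We scale it so that these have integer coefficients, and call it a {\it test operator} at $\sigma$.

{\bf Lemma 2}. {\it Suppose the eigenvalues of $\sigma^2$ on $A$ are among the $x^\ep$. Then $(\varrho,A)$ is balanced at $\sigma$ if and only if all test operators at $\sigma$ have trace zero on $A$. If $\sigma$ is not separated, or if a constituent of $\varrho$ is not self dual, all test operators are nilpotent on $A$.}

{\it Proof}. We have $q_\ep(x^\delta)=0$ for $\delta\ne\ep$, and $q_\ep(x^\ep)=\Delta$. This settles the case $\Delta=0$. So let $\sigma$ be separated. Then the $\varrho(p_j)$ are nonzero multiples of the projectors onto the eigenlines. The factor $\tr\varrho(p_i\omega p_j\omega')$ vanishes if the two lines lie in different constituents. Otherwise it is nonzero for suitable $\omega,\omega'$. If a constituent is not self dual, some $x_h$ and $x_h^{-1}$ lie in different constituents, and $\Theta(\varrho)=0$. In the remaining case the trace of $q_\ep(\sigma^2)-q_{\ep'}(\sigma^2)$ is $\Delta(m_\ep-m_{\ep'})$. Since the labellings are distinct points, varying $\phi$ isolates each of them. $\square$

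For a Hecke operator $h$ of $G(\A_{fin})$ acting on $H^\bullet(K,\chi,V)$ put
$$\Lef_V(h\Theta)=\sum_{\varrho}\sum_n(-1)^n\tr\bigl(h\,\Theta(\varrho)\ \big|\ H^n(K,\chi,V)_\varrho\bigr)\ .$$

{\bf Theorem 3}. {\it Let $\Theta$ be a test operator at a $\nu$-th power in $\Gamma$. Then $\Lef_V(h\Theta)=0$ for all $K,\chi,V$ and $h$.}

No irreducibility is assumed here.

\underbar{Proof of theorem 3}: Call $V$ {\it generic} if the $2^r$ sums $\sum_j\ep_jk_j$ are distinct. For generic $V$ we compare the congruence relation with the Hodge--Tate weights, as Taylor \cite{Ta} did in genus two. The other $V$ are then reached by approximation.

{\it Generic weights}. By (A), (B), (C) and lemma 2 it suffices to treat one space $A=W(\Pi')$, where $\Pi'$ is not CAP. We have to show that $(\varrho,A)$ is balanced at $\sigma=\sigma_0^\nu$ for $\sigma_0\in\Gamma$.

Consider the closure of $\Gamma'$ acting on the semisimplification of $A$, on the $\varrho^\tau$ and on $\mu_l$. The semisimple part of $\sigma_0$ normalizes a maximal torus $T'$ of this group, and $T'$ contains a conjugate of the Hodge--Tate cocharacter. The weights of $T'$ on the $\varrho^\tau$ are $1$ and $\xi_j^{\pm1}$, where $\xi_j$ has the Hodge--Tate weight $k_j$. The line of $\xi_j$ lies in the summand of $\varrho$ prescribed by the partition of $J$ for $\Pi'$.

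Let $z$ centralize $T'$, and let $\alpha$ be an eigenvalue of $z$ on the weight space of a weight $\lambda$ of $A$. By (C) and the irreducibility of $T'$, there is an $\ep$ with
$$\alpha^2\lambda(t)^2=\mu_l(zt)^{-w}\prod_j\xi_j(zt)^{\ep_j}\qquad\hbox{for all }t\in T'\ .$$
Since $V$ is generic, the Hodge--Tate weight of $\lambda$ determines $\ep$. By (D) the weight spaces are therefore lines, indexed by the $\ep$ of one class, and $z^2$ acts on them by $\mu_l(z)^{-w}\prod_j\xi_j(z)^{\ep_j}$.

The formula also shows that $\mu_l$ and the $\xi_j$ span the characters of $T'$ rationally. As $\sigma_0$ permutes the $\xi_j^{\pm1}$ by an element of $\cW$, the semisimple part of $\sigma$ centralizes $T'$. We take it for $z$. Then $m_\ep$ is the characteristic function of a class. Each constituent of $\varrho$ lies in one of the summands which define the partition, so $(\varrho,A)$ is balanced.

{\it Lefschetz numbers as integrals}. Let $K_l$ be the level at $l$ in $G(\Q_l)$. We may assume that $h$ is the product of a double coset $C=K_lzK_l$ and an integral Hecke operator away from $l$. Let $b$ be any $\OO$-linear combination of products of elements of $\Gamma$ and integral Hecke operators away from $l$. We claim that there is an $\OO$-valued measure $\mu_b$ on $C$, independent of $V$, with
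\begin{equation}\label{measure}
\Lef_V([C]\,b)=\int_C\tr(a\,|\,V)\,d\mu_b(a)\ .
\end{equation}
A triangulation of the Borel--Serre compactification, relative to its boundary, gives a bounded complex $P$ of finite free $\OO[[K_l]]$-modules with $R\Gamma_c(M_K,\mathcal F\otimes\chi)=\Hom_{K_l}(P,\mathcal F)$ for continuous $K_l$-modules $\mathcal F$ of finite type. The operator $b$ acts compatibly when $\mathcal F$ runs through the finite quotient rings of $\OO[[K_l]]$. For each of them the chain maps inducing $b$ form a nonempty finite set. So a single chain endomorphism of $P$ induces $b$ for all $\mathcal F$.

Write $C=\bigsqcup a_izK_l$. The operator $[C]$ sends $f\in\Hom_{K_l}(P,V)$ to $p\mapsto\sum_ia_iz\,f(\varphi(a_i^{-1}p))$, where $\varphi$ is an integral chain map independent of $V$, semilinear for conjugation by $z$. The diagonal entries in a basis of $P$ now give (\ref{measure}).

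{\it Approximation of characters}. The character of $V$ is a uniform limit, on $C$, of linear combinations of characters of generic representations. To see this let $\lambda$ be the highest weight of $V$. Choose a dominant $\mu$ such that $\lambda+n\mu$ is generic for all $n\ge1$, and let $f_n$ be the character with highest weight $\lambda+n\mu$. By Hahn--Banach it suffices to show that a continuous linear form $\Lambda$ on the continuous $E$-valued functions on $C$, which kills $f_n$ for $n\ge1$, also kills $f_0$.

By Weyl's formula the sequence $f_n$ satisfies the linear recursion with characteristic polynomial $\prod_{w'\in\cW}(X-w'\mu)$. Its coefficients are continuous on $C$, and its constant term vanishes nowhere. So its Newton polygon is locally constant, and its slope factorization is continuous. After enlarging $E$, with uniformizer $\varpi$, we get a finite sum
$$\Lambda(f_n)=\sum_{e\in\Z}\varpi^{en}\,b_e(n)\ ,$$
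where each $b_e$ comes from recursions whose roots are units. In $\OO[X]/(Q)$ the powers $X^{n!}$ tend to $1$, uniformly for monic $Q$ of bounded degree with unit constant term. Hence $b_e$ is bounded, and $b_e(n_0+n!)\to b_e(n_0)$ for every $n_0\ge0$. Suppose $e$ is minimal such that $b_e(n_0)\ne0$ for some $n_0$. Then its term dominates, and $\Lambda(f_{n_0+n!})\ne0$ for large $n$. This is excluded. So all $b_e$ vanish, and $\Lambda(f_0)=0$.

{\it Arbitrary weights}. Given finitely many systems $\varrho$ and $\omega\in G_F$, there is an integral spherical Hecke operator $t(\omega)$ with the eigenvalue $\tr\varrho(\omega)$ on each of them. For Frobenius elements this is clear. It follows in general by Chebotarev's theorem, because the image of the integral Hecke algebra in $\prod_\varrho\QL$ is closed.

Now fix $n$. Choose generic $V_i$ and $\alpha_i\in E$ such that the character of $V$ is congruent to that of $\sum\alpha_iV_i$ modulo $l^n$ on $C$. In $\Theta$ replace the traces by operators $t(\omega)$, chosen for all systems occurring for $V$ or one of the $V_i$. This does not change the Lefschetz numbers. Then (\ref{measure}) gives
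$$\Lef_V(h\Theta)\equiv\sum_i\alpha_i\Lef_{V_i}(h\Theta)=0\pmod{l^n}\ .$$
Since $n$ is arbitrary, theorem 3 follows.

{\it Construction of the deformation}. We now prove the second temporary assumption. The method is Taylor--Wiles patching of complexes \cite{CG}, with ultrafilters as in \cite{Sc}, and up to bounded torsion as in \cite{Pa} and \cite{NT}.

By (A) there is a Hecke operator $h_0$ over $E$ which acts on $H^\bullet(K(N),1,V)$ as a projector onto one copy of $W$ in degree $D$. Let $\theta$ be the composite of $c$ with translation by $diag(1_g,-1_g)\in\tilde G(\hat\Z)$. It preserves the neutral component and satisfies $\theta\sigma\theta^{-1}=c\sigma c$. Conjugation by this matrix takes $\Pi_{fin}$ to its contragredient (\cite{MVW}, chapter 4, II.1). So by Poincar\'e duality there is a Hecke operator $h_1$ for which
$$B_0(a,b)=\langle a,h_1\theta b\rangle$$
is nondegenerate on our copy of $W$.

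{\it Auxiliary primes}. Choose $\gamma\in\Gamma$ such that each $\rho^\tau(\gamma)$ has distinct eigenvalues. A labelling of $\gamma$ is a point $t$ of the dual torus with trivial stabilizer in $\cW$, which we may assume to be defined over $\OO$. By Chebotarev's theorem choose primes $v_n\equiv1$ mod $l^{2n}$, split in $L$ and not involved in $N,h_0,h_1$, at which the Satake parameter of $\Pi$ has the same invariants as $t$ modulo $l^n$.

Let $\Delta_n$ be the quotient of $\mathbb F_{v_n}^*$ of order $l^{2n}$, and write a generator as $1+s\in\OO[\Delta_n]$. Let $a_j,d_j$ be the diagonal entries of an element of $I_{v_n}$, paired so that $a_jd_j$ is the multiplier. Define $\chi_n:I_{v_n}\to\OO[\Delta_n]^*$ by $\prod_j(a_j/d_j)^{y_j}$. For a fixed stable lattice $V^\circ\subset V$ put
$$C_n=R\Gamma_c\bigl(M_{K(N)\cap I_{v_n}},V^\circ\otimes\chi_n\bigr)\ .$$
This is a perfect complex over $\OO[\Delta_n]$. Let $\TT_n$ be the spherical Hecke algebra over $\OO[\Delta_n]$ outside $Nv_n$, and put $\TT^*=\prod_n\TT_n$.

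Fix $k\ge1$. For $n\ge k$ the ring $A_n=\OO[s]/(s^k,l^n)$ is a quotient of $\OO[\Delta_n]$. Let $\mathcal D_k$ be the category of sequences of complexes of $A_n$-modules, whose groups of morphisms are the ultraproducts of the groups of morphisms in the derived categories, with $l$ inverted. Sequences of triangles give long exact sequences, and endomorphisms of sequences of perfect complexes have traces. The endomorphism ring of the unit object is $\mathcal R[s]/s^k$, where $\mathcal R$ is the ultraproduct of the $\OO/l^n$ with $l$ inverted. Taking limits gives a homomorphism $\mathcal R\to E$. The $C_n\otimes A_n$ define an object $C^{(k)}$ of $\mathcal D_k$, on which $\Gamma^*$ and $\TT^*$ act.

{\it The fibre at $s=0$}. Let $Y$ be the cocharacter lattice of $G$. Since $v_n\equiv1$, the Iwahori Hecke algebra modulo $l^n$ is the group ring of $Y\rtimes\cW$. So $\mathcal H=E[Y\rtimes\cW]$ acts on $C^{(1)}$. The idempotent $e=\nu^{-1}\sum_{w'\in\cW}w'$ projects onto level $K(N)$.

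The complex of level $K(N)$ does not depend on $n$, so the torsion of its endomorphism ring is killed by a fixed power of $l$. Therefore $h_0e$ is an idempotent in $\mathcal D_1$ with image $(W\otimes\mathcal R)[-D]$. On this image the center $E[Y]^\cW$ acts by evaluation at $t$.

The fibre of $\mathcal H$ at $t$ is a full matrix algebra of size $\nu$, in which $e$ has rank one. Hence the two sided ideal generated by $e$ contains a central element $z_0$ with $z_0(t)=1$. It follows that $h_0z_0$ is an idempotent, and that $\mathcal H$ acts on its image through this matrix algebra. Choose $f\in E[Y]$ with $f(t)=1$ which vanishes at the other conjugates of $t$. Then
$$\mathbf p=h_0z_0f$$
is an idempotent, and $f$ maps the image of $h_0e$ isomorphically onto the image of $\mathbf p$.

{\it Lifting the idempotent}. The double cosets of elements of $Y$ also act on $C_n$. So $\mathbf p$ lifts to a Hecke operator on $C^{(k)}$, which commutes with $\Gamma^*$ and $\TT^*$. The kernel of $End(C^{(k)})\to End(C^{(1)})$ is nilpotent. Hence a polynomial in this lift is an idempotent lifting $\mathbf p$. We again call it $\mathbf p$. These lifts are compatible for varying $k$.

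Filter $C^{(k)}$ by powers of $s$. This shows that $\mathbf p$ kills its cohomology outside degree $D$, and that $\WW_k=\mathbf pH^D(C^{(k)})$ maps onto $W\otimes\mathcal R$. Lifting a basis of $W$ gives a morphism $\alpha=\mathbf p\alpha$ from a free object $Q$, placed in degree $D$, to $C^{(k)}$. Modulo $s$ it is an isomorphism onto the image of $\mathbf p$. By the same filtration and the five lemma,
$$\Hom(X,Q)\ \cong\ \mathbf p\Hom(X,C^{(k)})$$
for every object $X$. So there is a morphism $\beta$ with $\alpha\beta=\mathbf p$ and $\beta\alpha=1$. Consequently $\WW_k$ is free over $\mathcal R[s]/s^k$, and for every $\varphi$ commuting with $\mathbf p$
\begin{equation}\label{trace}
\tr(\varphi\,|\,\WW_k)=(-1)^D\tr(\varphi\mathbf p\,|\,C^{(k)})\ .
\end{equation}
Put $\WW=\varprojlim_k\WW_k\otimes_{\mathcal R}E$. This is a free $R$-module which satisfies (a).

{\it The pairing}. The longest element $w_0\in\cW$ inverts $\chi_n$. So its double coset maps $C_n$ to the complex formed with $\chi_n^{-1}$, which is paired with $C_n$ by the cup product. The formula
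$$B(a,b)=\langle a,h_1w_0\theta b\rangle$$
defines an $R$-bilinear form on $\WW$ with the invariance required in (b).

Modulo $s$ the operator $\theta$ commutes with $\mathcal H$, and the adjoint of an element of $Y\rtimes\cW$ is its inverse. Since $w_0=-1$ on $Y$, the adjoint of $f$ is $f'=w_0fw_0$. For $a,b$ in the image of $h_0e$ we obtain
$$B(fa,fb)=\langle ef'^2e\,a,h_1\theta b\rangle=\nu^{-1}\langle a,h_1\theta b\rangle\ ,$$
because $ef'^2e$ acts by the mean value of $f'^2$ on the orbit of $t$. This is a nonzero multiple of $B_0(a,b)$. So $B$ is perfect, which proves (b).

{\it Passing identities to the limit}. Let $\WW_\eta$ be the generalized eigenspaces of $\TT^*$ in $\WW\otimes\K$. Suppose $\varphi=(\varphi_n)$ is a sequence in $\prod_n\TT_n[\Gamma]$ such that $h\varphi_n$ has Lefschetz number zero on $H^\bullet(K(N)\cap I_{v_n},\chi,V)$, for all specializations $\chi$ of $\chi_n$ and all Hecke operators $h$. The characters of $\Delta_n$ separate the elements of $\OO[\Delta_n]$, so $h\varphi_n$ has trace zero on $C_n$. By (\ref{trace}), $\varphi$ has trace zero on $\WW$. The same holds for its products with elements of $\TT^*$. Therefore
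\begin{equation}\label{limit}
\tr(\varphi\,|\,\WW_\eta)=0\quad\hbox{for every }\eta\ .
\end{equation}

For $\omega=(\omega_n)\in G_F^*$ choose $t(\omega)\in\TT^*$, whose $n$-th term has the eigenvalue $\tr\varrho(\omega_n)$ on all systems $\varrho$ occurring in these cohomology groups. By (\ref{limit}) the function $\omega\mapsto\eta(t(\omega))$ satisfies all polynomial identities which hold for the traces of every representation into $SO(2g+1)$. Traces generate the invariants of tuples in this group \cite{Pr}. So by \cite{La}, proposition 11.7, the function is the trace of a semisimple $\rho_\eta:G_F^*\to SO(2g+1,\K)$. Since $t(\omega)$ preserves $\WW$ and acts on $W$ by $\tr\rho(\lim\omega)$, we have (c).

The coefficients of $\prod_\ep(X-x^\ep)$ are polynomials in traces. By (C) the value of this polynomial at $\sigma^2$ is nilpotent on all the cohomology groups. Applying (\ref{limit}) to its powers shows that it is nilpotent on $\WW_\eta$. By theorem 3 we may also apply (\ref{limit}) to the test operators at $\nu$-th powers. With lemma 2 this gives (d).

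Finally let $u_n\in\Gamma$ be an inertia element at $v_n$ which maps to the generator $1+s$ of $\Delta_n$, and put $u=(u_n)$. It acts trivially on $W$, since $W$ is unramified at all $v_n$. The last assertion of (B), together with (\ref{limit}), gives the labelling in (e). Both temporary assumptions are now established, and theorems 1 and 2 are proved.

\underbar{Proof of the corollary}: All geometric components are translates of the neutral one, and semisimplicity can be checked on an open subgroup. So we only need the irreducibility of the finitely many $\rho_i$ which occur.

By \cite{PT}, theorem 1.7, each $\pi_i$ has a CM field and a set of primes $l$ of density one, such that $\rho_i$ is irreducible at all places of this field above these $l$ which are invariant under complex conjugation. Take a Galois CM field containing all these fields, and the primes $l$ whose Frobenius in it is complex conjugation. This proves 1. For $n_i\le6$ irreducibility holds for almost all $l$ by \cite{Hu}, which proves 3. It holds for a set of density one if $4\nmid n_i$, or if $n_i$ is four times a prime (\cite{FW}; \cite{Da}, theorem 1.2). Together these cover all $n_i\le15$, which proves 2.

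If the highest weight is regular at $\tau$, no two of the numbers $0,\pm k_{\tau,a}$ differ by one. So every discrete parameter with this infinitesimal character is trivial on $Sl(2)$. Since intersection cohomology is $L^2$-cohomology, the assertion about it follows.

If $\pi_i$ is square integrable at a finite place, the Weil--Deligne representation of $\rho_i$ is indecomposable there \cite{Ca}, and $\rho_i$ is irreducible for all $l$. Now let $n_i\le4$. A one dimensional constituent has Hodge--Tate weight zero, so it can occur only for odd $n_i$. Hence a reducible $\rho_i$ has only constituents of dimension at most two. A two dimensional constituent has determinant of finite order, so it has the same Hodge--Tate weights as its dual. By regularity it is self dual, hence orthogonal, hence induced from a character. Thus all constituents are automorphic. By \cite{JS} this contradicts the cuspidality of $\pi_i$.

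{\it Remark on the hypotheses}. We have not proved the semisimplicity conjecture for these varieties in full. The irreducibility of the $\rho_i$ was used twice: to control complex conjugation, and to show that the generic fibre is multiplicity free. Every further case of the irreducibility conjecture gives a further case of theorem 1. CAP representations are not covered. At primes $v\equiv1$ mod $l^n$ their Satake parameters are singular modulo $l^n$, so the construction of $\WW$ does not apply to them.

\end{document}
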